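\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{{-}}
\newcommand{\pp}{{+}}

\title[Optimality and rigidity of the Sierpi\'nski plan]{On optimality and rigidity of the Sierpi\'nski plan in the multistochastic Monge--Kantorovich problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gladkov, Kolesnikov, and Zimin proved that bitwise addition solves the $(3,2)$-Monge--Kantorovich problem with Lebesgue projections and cost $xyz$. We show that it gives the unique solution of the $(n,n-1)$-problem with cost $x_1\cdots x_n$ for every $n\ge3$. This holds for Lebesgue marginals, and also for arbitrary binary Cantor measures with contraction ratios at most $1/3$, with no symmetry or self-similarity. When the ratios are smaller, it holds for all costs whose mixed derivative stays in an explicit range independent of $n$. We also prove two converse statements. Among atomless marginals supported by intervals, bitwise addition is optimal for the product cost only in the uniform case. For Lebesgue marginals, the product is essentially the only real-analytic cost for which it is optimal. Finally, the dual solution is unique among integrable functions, as conjectured by the same authors.
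\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the fractal solution of the multistochastic Monge--Kantorovich problem found by Gladkov, Kolesnikov, and Zimin \cite{GKZ1}. We ask for which dimensions, marginals, and costs it remains optimal.

In the classical Kantorovich problem one optimizes $\int c\,d\nu$ over the couplings $\nu$ of two given measures (see \cite{Villani}). On the line, if $\partial_1\partial_2c>0$, the maximum is attained by the monotone coupling, whatever the marginals are. In the $(n,k)$-problem one prescribes all $k$-dimensional projections of a measure on a product of $n$ spaces. We take $k=n-1$ and projections of product form. Thus, given probability measures $\mu_1,\dots,\mu_n$ on $\mathbb R$, we consider
\begin{equation}\label{primal}
\int c\,d\nu\to\max,\qquad {\rm Pr}_{-i}\,\nu=\bigotimes_{l\ne i}\mu_l,\quad 1\le i\le n,
\end{equation}
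where the subscript $-i$ means that the $i$-th coordinate is omitted. In other words, the coordinates are $(n-1)$-wise independent and have laws $\mu_i$. The dual problem is
\begin{equation}\label{dual}
\sum_i\int F_i\,d\bigotimes_{l\ne i}\mu_l\to\min,\qquad \sum_iF_i(x_{-i})\ge c(x).
\end{equation}

The earlier work can be summarized as follows.

1) The Sierpi\'nski tetrahedron.

The main theorem of \cite{GKZ1} concerns $n=3$, $c=xyz$, and Lebesgue measures on $[0,1]$. It states that \eqref{primal} is solved by the measure on the graph $z=1-x\oplus y$, where $\oplus$ is bitwise addition. The same paper gives a dual solution. In \cite{GKZ2} the primal solution is shown to be unique, and the dual solution is shown to be unique among continuous functions. It is conjectured there (Section 2.7) that no discontinuous dual solutions exist.

2) Other marginals.

The closest result to ours is due to Gvozdev and Kolesnikov \cite{GK}. They keep $n=3$ and Lebesgue projections, and prove that the same plan is optimal for $f(x)f(y)f(z)$ when $f(x)=\sum_j\ell_jx_j$, where $x_j$ are the binary digits and $\ell_j>\sum_{l>j}\ell_l$. In the language of \eqref{primal}, the three marginals equal one Cantor measure which is symmetric at every scale. For geometric $\ell_j$ they also construct a dual solution. They pose the problem of characterizing the nondecreasing $f$ for which this plan is optimal. The proofs in \cite{GKZ1} and \cite{GK} rest on reflection symmetry at all scales.

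3) Related problems.

For products under one-dimensional constraints only, see \cite{BCRV}, \cite{GZ}, and for the multimarginal problem in general, see \cite{Pass}. Measures with uniform $(n-1)$-dimensional projections and fractal support are studied in \cite{DFT}.

We call the $n$-dimensional bitwise coupling of the quantiles of $\mu_1,\dots,\mu_n$ the \emph{Sierpi\'nski plan} and denote it by $\pi$. We put $\rho=\partial_1\cdots\partial_nc$.

In Section 3 we show that symmetry is not needed for optimality. Construct each $\mu_i$ as follows: in an interval keep two end pieces, of arbitrary relative lengths at most $\theta\le1/3$, give each of them half of the mass, and repeat. All the lengths may be chosen independently. Then $\pi$ is the unique solution of \eqref{primal} for every $n\ge3$ and every cost with
\[
\rho>0,\qquad \frac{\max\rho}{\min\rho}\le\Bigl(\frac{1-2\theta}{\theta}\Bigr)^2 .
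\]
For marginals which are symmetric at every scale we reach $\theta=1/2$, the Lebesgue case. This part contains the primal theorems of \cite{GKZ1} and \cite{GK}, extends them to all $n$ and to distinct marginals, and gives an open set of admissible costs whenever $\theta<1/2$.

In Section 4 we prove the conjecture of \cite{GKZ2} on the dual solution, in every dimension.

In Section 5 we show that the picture is different if the supports have no gaps. For $c=x_1\cdots x_n$ and atomless marginals supported by intervals, $\pi$ is optimal if and only if all marginals are uniform. This solves the characterization problem of \cite{GK} for continuous strictly increasing $f$: such an $f$ must be affine. For Lebesgue marginals and real-analytic $c$, the plan $\pi$ is optimal if and only if $\rho$ is a nonnegative constant.

We do not obtain a characterization for all nondecreasing $f$. This is discussed in Section 6.

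\section{Binary codings. Basic properties.}

Throughout, $n\ge3$ and $[n]=\{1,\dots,n\}$. It is convenient to write binary digits as signs. Let $G=\{-1,1\}^{\mathbb N}$, with digitwise multiplication, unit $e=(1,1,\dots)$, the lexicographic order, and Haar measure $d\xi$. The map
\[
t(\xi)=\frac12+\sum_{j\ge1}2^{-j-1}\xi_j
\]
sends Haar measure to Lebesgue measure on $[0,1]$. Two distinct points with the same image are called \emph{twins}. A word $w$ of length $m$ in the letters $\pm$ defines a cylinder of level $m$, which we also denote by $w$.

\begin{definition}
A \emph{coding} is a continuous nondecreasing function $a\colon G\to\mathbb R$ which is constant on no cylinder. Denote its oscillation on $w$ by $\alpha(w)$. The coding
\begin{itemize}
\item has \emph{ratio} $\theta$ if $\alpha(w\pm)\le\theta\alpha(w)$ for all words $w$, including the empty one;
\item is \emph{additive} if $a(\xi)=\ell_0+\sum_{j\ge1}\ell_j\xi_j$;
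\item is \emph{gapless} if it takes equal values at twins.
\end{itemize}
\end{definition}

Every additive coding has ratio $1/2$. A gapless coding is a continuous strictly increasing function of $t(\xi)$, and then $\alpha$ extends to an atomless measure, the Stieltjes measure $da$. The images of Haar measure under gapless codings are exactly the atomless probability measures whose support is a compact interval.

\smallskip
{\bf Assumption I.} Each $\mu_i$ is the image of Haar measure under a coding $a_i$, with oscillations $\alpha_i$. The cost $c$ is of class $C^n$ on the box $\Omega=\prod_i[\min a_i,\max a_i]$.
\smallskip

A coding is injective outside a countable set. Hence we may regard \eqref{primal} as a problem for \emph{plans} on $G^n$, that is, for measures whose $(n-1)$-dimensional projections are Haar measures. For $p\in G^n$ we write $x=x(p)=(a_1(p_1),\dots,a_n(p_n))$ and $c(p)=c(x(p))$. The digits of $p_i$ are $p_{ij}$. Put
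\[
\sigma(p)=p_1\cdots p_n\in G,\qquad S=\{p:\sigma(p)=e\}.
\]

\begin{definition}
The \emph{Sierpi\'nski plan} $\pi$ is the Haar measure of the group $S$.
\end{definition}

Any $n-1$ coordinates of a point of $S$ determine the remaining one, so $\pi$ is the only plan concentrated on $S$. For $n=3$ the set $t(S)$ is the closure of the graph $z=1-x\oplus y$.

A \emph{cell} of level $m$ is a product of $n$ cylinders of level $m$. It is \emph{good} if it meets $S$. For a cell $Q=\prod w_i$ let $\pi_Q$ be the image of $\pi$ under the map which prefixes $w_i$ to $p_i$ for each $i$. Then $\pi$ is the average of $\pi_Q$ over the good cells of level $m$.

\begin{remark}\label{restrict}
If $\pi$ is optimal and $Q$ is good, then $\pi$ is also optimal for the codings obtained by restricting the $a_i$ to $Q$. Otherwise we could improve $\pi$ by replacing $\pi_Q$ with a better measure having the same projections.
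\end{remark}

Let $B\subset[n]$, and choose a pair of points of $G$ for each $i\in B$. The \emph{mixed difference} $\square_BH$ of a function $H$ is the alternating sum of its values at the $2^{|B|}$ resulting corners, the other coordinates being fixed. We call $H$ \emph{split} if all its mixed differences in the full set of variables vanish. Equivalently, $H=\sum_iF_i(p_{-i})$.

\begin{definition}
A \emph{certificate} is a function $\Delta\colon G^n\to[0,\infty)$ such that $\Delta=0$ on $S$ and $\Delta+c$ is split. Measurability is not required.
\end{definition}

If $\Delta$ is a continuous certificate, then every plan $\nu$ satisfies
\begin{equation}\label{deficit}
\int c\,d\pi-\int c\,d\nu=\int\Delta\,d\nu .
\end{equation}
So $\pi$ solves \eqref{primal}, and the summands of $\Delta+c$ solve \eqref{dual}.

\section{Primal problem. Optimality.}

\begin{theorem}\label{main}
Let all the codings have ratio $\theta$, and let $0<\lambda\le\rho\le\Lambda$ on $\Omega$. Assume one of the following:
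\begin{enumerate}
\item[(i)] $\theta\le1/3$ and $\Lambda/\lambda\le\bigl((1-2\theta)/\theta\bigr)^2$;
\item[(ii)] the codings are additive, $\theta\le1/2$, and $\Lambda/\lambda\le1+(1-2\theta)^n/n$.
\end{enumerate}
Then $\pi$ is the unique solution of \eqref{primal}, and the function \eqref{Delta} below is a continuous certificate. The unique minimizer of $\int c\,d\nu$ is the plan concentrated on $\{\sigma=-e\}$.
\end{theorem}

\begin{remark}
For $n=3$, $c=xyz$, and equal geometric additive codings, our potentials reduce to those of \cite{GK}, which are built from the polynomial $uv+\frac{u+v}2+\frac13=\int_0^1(u+\tau)(v+\tau)\,d\tau$. Formula \eqref{fold} extends the folding identity of that paper. The new point in case (i) is that, with a suitable definition for arbitrary codings and costs, each term of the series is nonnegative. This replaces the use of symmetry.
\end{remark}

\begin{proof}
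The statement on the minimum follows from the one on the maximum by reflecting $x_n$ and changing the sign of $c$.

\emph{Step 1. The potentials.} Here we use only $\theta\le1/2$. For $p\in G^n$ and $j\ge0$, consider the smallest box in $\Omega$ containing the image of the level $j$ cell of $p$. Let $z^j$ be its center, let $h^j_i$ be its half-sides, and put $d^j=z^j-z^{j-1}$. Each side of this box shares an endpoint with the corresponding side of the previous box. Therefore
\begin{equation}\label{geom}
d^j_i=p_{ij}(h_i^{j-1}-h_i^j),\qquad
h^j_i\le\frac{\theta}{1-\theta}|d_i^j|,\qquad
p_{ij}(x_i-z_i^{j-1})\ge(1-2\theta)h_i^{j-1}.
\end{equation}
Using oriented integrals, define
\[
P(z,x)=\int_{z_1}^{x_1}\!\!\cdots\!\int_{z_n}^{x_n}\rho,\qquad
R_i(z,x_{-i})=-\frac{\partial P}{\partial z_i}(z,x).
\]
Thus $R_i$ is the integral of $\rho$ in the variables other than the $i$-th, the latter being fixed at $z_i$. For fixed $z$ the function $c-P(z,\cdot)$ is split.

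Let $p^{(i)}$ be the point of $S$ which agrees with $p$ outside the $i$-th coordinate. Put
\[
f_{ij}(p_{-i})=d_i^j\int_0^1R_i(z^j-\tau d^j,x_{-i})\,d\tau,
\]
where $z^j$ and $d^j$ are evaluated at $p^{(i)}$. For $l\ne i$ the numbers $x_l$ and $z_l^j-\tau d_l^j$ lie in the same half of the $l$-th side of the level $j-1$ box. Hence
\begin{equation}\label{size}
|f_{ij}(p_{-i})|\le\max|\rho|\prod_{l=1}^nh_l^{j-1}(p^{(i)}).
\end{equation}
It follows that
\begin{equation}\label{Delta}
\Delta(p)=\sum_{i=1}^n\sum_{j\ge1}f_{ij}(p_{-i})-P(z^0,x)
\end{equation}
is continuous, and $\Delta+c$ is split.

If the level $j$ cell of $p$ is good, then it contains all the $p^{(i)}$. Differentiating $P(z^j-\tau d^j,x)$ in $\tau$, we get
\[
\sum_if_{ij}(p_{-i})=P(z^{j-1},x)-P(z^j,x).
\]
So the series telescopes and $\Delta=0$ on $S$. If $p\notin S$, let $k$ be the first index with $\sigma_k(p)=-1$. By \eqref{geom} we have $\prod_i(x_i-z_i^{k-1})\le0$, and for $\rho\ge0$ we obtain
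\begin{equation}\label{wrong}
\Delta(p)=|P(z^{k-1},x)|+\sum_i\sum_{j\ge k}f_{ij}(p_{-i}).
\end{equation}

\emph{Step 2. Case} (i). We claim that $f_{ij}\ge0$. Put $r=\theta/(1-\theta)$ and $\gamma=(1-r)/r=(1-2\theta)/\theta\ge1$. By \eqref{geom}, for $l\ne i$ we can write $x_l-z_l^j=\eta_ld_l^j$ with $|\eta_l|\le r$. Then
\[
f_{ij}=\Bigl(\prod_{l=1}^nd_l^j\Bigr)\int_0^1\bar\rho(\tau)\Pi(\tau)\,d\tau,\qquad
\Pi(\tau)=\prod_{l\ne i}(\eta_l+\tau),
\]
where $\bar\rho(\tau)\in[\lambda,\Lambda]$ is a mean value of $\rho$. The factor in front is positive because $p^{(i)}\in S$.

The polynomial $\Pi$ is nonnegative on $[r,1]$. Map $[0,r]$ onto $[r,1]$ by $\tau'=r+\gamma(r-\tau)$, and suppose that $\Pi(\tau)<0$. A nonnegative factor $\eta_l+\tau$ does not decrease when $\tau$ is replaced by $\tau'$. A negative factor, of which there is at least one, satisfies
\[
\eta_l+\tau'\ge\tau'-r=\gamma(r-\tau)\ge\gamma|\eta_l+\tau| .
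\]
Hence $\Pi(\tau')\ge\gamma|\Pi(\tau)|$. Since $|d\tau'|=\gamma\,d\tau$, the positive and negative parts of $\Pi$ satisfy $\int_0^1\Pi^+\ge\gamma^2\int_0^1\Pi^-$. As $\Lambda\le\gamma^2\lambda$, the claim follows. Now \eqref{wrong} gives
\[
\Delta(p)\ge\lambda\prod_i|x_i-z_i^{k-1}|.
\]

\emph{Step 3. Case} (ii). Let $\ell_{ij}$ be the coefficients of $a_i$, and first let $\rho\equiv1$. Put
\[
y_{ij}=x_i-z_i^{j-1}=\sum_{m\ge j}\ell_{im}p_{im},\qquad Y_j=\prod_iy_{ij},\qquad\sigma_j=\sigma_j(p).
\]
Then $\sigma_jY_j=|Y_j|$ by \eqref{geom}. The $j$-th digit of the $i$-th coordinate of $p^{(i)}$ is $\sigma_jp_{ij}$. Thus for every $p$
\[
\sum_if_{ij}=\sigma_j\sum_i\ell_{ij}p_{ij}\int_0^1\prod_{l\ne i}(y_{l,j+1}+\tau\ell_{lj}p_{lj})\,d\tau=\sigma_j(Y_j-Y_{j+1}).
\]
Put $\sigma_0=1$ and sum by parts. The function \eqref{Delta} for $\rho\equiv1$ becomes
\begin{equation}\label{fold}
\Delta_1(p)=\sum_{j\ge1}(\sigma_j-\sigma_{j-1})Y_j=2\sum_{j:\ \sigma_j\ne\sigma_{j-1}}|Y_j|.
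\end{equation}
In particular $\Delta_1(p)\ge2|Y_k|$.

In general, $\Delta$ is linear in $\rho$, so $\Delta=\lambda\Delta_1+\Delta'$, where $\Delta'$ corresponds to $\rho-\lambda\in[0,\Lambda-\lambda]$. For additive codings the $h_l^j$ do not depend on $p$. By \eqref{wrong}, \eqref{size}, and \eqref{geom},
\[
\Delta'(p)\ge-\frac{n(\Lambda-\lambda)}{1-\theta^n}\prod_lh_l^{k-1}
\ge-\frac87\lambda(1-2\theta)^n\prod_lh_l^{k-1}\ge-\frac87\lambda|Y_k|.
\]
Hence $\Delta(p)\ge\frac67\lambda\prod_i|x_i-z_i^{k-1}|$.

\emph{Step 4. Uniqueness.} In both cases $\Delta$ is a certificate. Outside $S$ it can vanish only if some $x_i$ is one of countably many centers. This event is null for every plan, because the $\mu_i$ are atomless. By \eqref{deficit}, every optimal plan is concentrated on $S$ and so equals $\pi$.
\end{proof}

For additive codings, expanding the product gives $\int x_1\cdots x_n\,d\pi=\sum_{j\ge0}\prod_i\ell_{ij}$. On $\{\sigma=-e\}$ the terms with $j\ge1$ change sign. Taking $a_i=t$ we get the following.

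\begin{corollary}
If $U_1,\dots,U_n$ are uniform on $[0,1]$ and $(n-1)$-wise independent, then
\[
\frac{2^n-2}{2^n(2^n-1)}\le\mathbb E\,U_1\cdots U_n\le\frac1{2^n-1}.
\]
Each bound is attained by exactly one joint law.
\end{corollary}

The proof also applies to some absolutely continuous marginals without symmetry.

\begin{example}\label{twoint}
Let each $\mu_i$ be the average of the uniform laws on two disjoint intervals, each of length at most a quarter of the length of their convex hull. The $2n$ lengths are otherwise arbitrary. Then $\pi$ is the unique solution for $c=x_1\cdots x_n$.

Indeed, on a good cell of level $1$ the codings are additive, and $\Delta$ is the function \eqref{fold} for the restricted codings. On the other cells $k=1$, and Step 2 gives $f_{i1}\ge0$. By \eqref{geom}, \eqref{size}, and \eqref{wrong}, on these cells $\Delta\ge(2^{-n}-\frac87n4^{-n})\prod_lh_l^0>0$.
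\end{example}

\section{Dual problem. Uniqueness.}

In this section and the next we make one more assumption.

\smallskip
{\bf Assumption II.} The codings are gapless. We rescale the variables so that the sides of $\Omega$ have length at most $1$.
\smallskip

No sign condition is imposed on $\rho$. Let $\delta_m$ be the largest value of $\alpha_i(w)$ over all $i$ and all words of length $m$. Then $\delta_m\to0$.

\begin{theorem}\label{unique}
Suppose that $\pi$ solves \eqref{primal}.
\begin{enumerate}
\item[(a)] There is exactly one certificate $\Delta$. Its value does not change when a coordinate is replaced by its twin.
\item[(b)] Let $F_i$ be integrable functions with $\sum_iF_i\ge c$ almost everywhere and $\sum_i\int F_i=\int c\,d\pi$. Then $\sum_iF_i=c+\Delta$ almost everywhere.
\end{enumerate}
\end{theorem}

Here ``almost everywhere'' refers to $\bigotimes_i\mu_i$. For Lebesgue marginals and $c=x_1\cdots x_n$, the theorem says that every solution of \eqref{dual} has the sum $c+\Delta_1$, with $\Delta_1$ from \eqref{fold}. The individual $F_i$ are then determined up to sums of functions of $n-2$ variables. For $n=3$ this is the conjecture of \cite{GKZ2}.

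The proof is given in Subsection \ref{pfunique}. The main difficulty is to exclude jumps across dyadic hyperplanes.

\subsection{Existence of a certificate.}

For $A\subset[n]$ put
\[
V_A(p)=\prod_{i\notin A}\bigl|a_i(p_i)-a_i(p_i\sigma(p))\bigr| .
\]
All the factors are at most $1$, so $V_A$ increases with $A$. If $p$ lies in a good cell $\prod w_i$, then the $i$-th factor is at most $\alpha_i(w_i)$.

For $E\subset[n]$ let $p^E$ be obtained from $p$ by multiplying the coordinates in $E$ by $\sigma(p)$. Then $p^E\in S$ if $|E|$ is odd, and $\sigma(p^E)=\sigma(p)$ if $|E|$ is even. For $n=3$ these are the four-point configurations used in \cite[Section 4]{GKZ1}. Any certificate satisfies
\begin{equation}\label{box}
\sum_{|E|\text{ even}}\Delta(p^E)=-\sum_E(-1)^{|E|}c(p^E),
\end{equation}
and consequently
\begin{equation}\label{boxbound}
0\le\Delta(p)\le\max|\rho|\cdot V_\emptyset(p).
\end{equation}

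For a cell $Q$ of level $m$ put $c_m(Q)=\int c\,d\pi_Q$. A \emph{certificate of level $m$} is a nonnegative function $\Delta_m$ of such cells which vanishes on good cells and for which $\Delta_m+c_m$ is split. We regard $c_m$ and $\Delta_m$ as functions on $G^n$.

\begin{lemma}\label{exist}
If $\pi$ is optimal, there are certificates of all levels. Any sequence $(\Delta_m)$ of them lies in a compact set for the topology of pointwise convergence, and all its cluster points are certificates.
\end{lemma}

\begin{proof}
If weights $\nu(Q)$ on the cells of level $m$ have uniform $(n-1)$-dimensional projections, then $\sum_Q\nu(Q)\pi_Q$ is a plan. Hence the uniform weights on good cells maximize $\sum_Q\nu(Q)c_m(Q)$. Finite-dimensional linear programming duality now gives $\Delta_m$. Identity \eqref{box} holds for $\Delta_m$ and $c_m$, so $0\le\Delta_m\le2^n\max|c|$. Compactness follows from Tychonoff's theorem. Each condition defining a certificate involves finitely many points, and $c_m\to c$ uniformly. Hence these conditions hold for every cluster point.
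\end{proof}

\subsection{Twins.}

Write $p\to_Aq$ if $q$ is obtained from $p$ by replacing each $p_i$, $i\in A$, by its twin. In general $\sigma(q)$ is far from $\sigma(p)$. Nevertheless, \eqref{boxbound} partly survives this operation.

\begin{lemma}\label{twins}
There is a constant $C$ such that every certificate satisfies $\Delta(q)\le CV_A(p)$ whenever $A\ne[n]$ and $p\to_Aq$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, allowing $C$ to grow at each step. The case $A=\emptyset$ is \eqref{boxbound}. Let $A\ne\emptyset$. For $E\subset[n]\setminus A$ and $D\subset A$ define $q^{E,D}$ by $p^E\to_Dq^{E,D}$. These points are the corners of a box. The mixed difference of $c$ over this box is zero, since the codings agree at twins. Therefore
\begin{equation}\label{alt}
\sum_{E,D}(-1)^{|E|+|D|}\Delta(q^{E,D})=0.
\end{equation}

If $D\ne A$, the induction hypothesis gives $\Delta(q^{E,D})\le CV_D(p^E)\le CV_A(p^E)$. Here $V_A(p^E)$ is zero for odd $|E|$ and equals $V_A(p)$ for even $|E|$.

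Let $D=A$ and let $|E|$ be odd. Choose $i\in A$ and put $p'=q^{E,\{i\}}$. Since $p^E\in S$, we have $p'_i\sigma(p')=p_i$, which is the twin of $p'_i$. Thus $V_{A\setminus\{i\}}(p')=0$. As $p'\to_{A\setminus\{i\}}q^{E,A}$, the induction hypothesis gives $\Delta(q^{E,A})=0$.

The remaining terms of \eqref{alt} have $D=A$ and even $|E|$. They all enter with the same sign, and one of them is $\Delta(q)$. Since $\Delta\ge0$, we conclude that $\Delta(q)\le2^nCV_A(p)$.
\end{proof}

We will use the following subdivision. Any two points of $G$ can be joined by a finite monotone chain in which each link either is a pair of twins or lies in one cylinder of level $m$, and no cylinder contains two links. We call it an \emph{$m$-chain}.

\begin{lemma}\label{vanish}
Let $1\le N\le n$ and $g\in G$. For $p\in G^N$ and $A\subset[N]$, define $V_A(p)$ as above, with $gp_1\cdots p_N$ in place of $\sigma(p)$. Suppose that $H$ is split on $G^N$ and that $|H(q)|\le CV_A(p)$ whenever $A\ne[N]$ and $p\to_Aq$. Then $H=0$.
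\end{lemma}

\begin{proof}
We show by downward induction on $|B|$ that all differences $\square_BH$ vanish. The case $B=[N]$ is the assumption, and the case $B=\emptyset$ is the conclusion. Let $|B|<N$. By the induction hypothesis, $\square_BH$ does not depend on the coordinates outside $B$.

We prove, by a second downward induction on $A\subset B$, that $\square_BH=0$ whenever the pairs chosen for $i\in A$ are twins. For each $i\in B\setminus A$ join the two chosen points by an $m$-chain. Then $\square_BH$ is a sum of mixed differences, one for each choice of links. The terms involving a link of twins vanish by the second induction hypothesis.

In any other term the links lie in cylinders $w_i$, $i\in B\setminus A$, of level $m$. Fix one member of each pair with $i\in A$, and consider the corners $p$ which use these members. We may choose the coordinates outside $B$ so that $gp_1\cdots p_N$ begins with $m$ ones at all these corners. Since $B\ne[N]$, they then satisfy
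\[
V_A(p)\le\delta_m\prod_{i\in B\setminus A}\alpha_i(w_i).
\]
Every corner $q$ of the term satisfies $p\to_Dq$ for one such $p$ and some $D\subset A$. Hence $|H(q)|\le CV_D(p)\le CV_A(p)$. Summing over the corners and over the $w_i$, we get $|\square_BH|\le2^NC\delta_m$. It remains to let $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{unique}.}\label{pfunique}

(a) A certificate exists by Lemma \ref{exist}. By Lemma \ref{twins}, the difference of two certificates satisfies the assumptions of Lemma \ref{vanish} with $N=n$ and $g=e$. So it is zero.

Let $\eta,\eta'$ be twins, and put $H(p)=\Delta(p,\eta)-\Delta(p,\eta')$ for $p\in G^{n-1}$. This function is split because $a_n(\eta)=a_n(\eta')$. Let $A\subsetneq[n-1]$ and $p\to_Aq$. By Lemma \ref{twins}, both $\Delta(q,\eta)$ and $\Delta(q,\eta')$ are at most $CV_{A\cup\{n\}}(p,\eta)$. Lemma \ref{vanish} with $N=n-1$ and $g=\eta$ gives $H=0$. The other coordinates are treated in the same way.

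(b) For a cell $Q$ of level $m$ put $\Delta_m(Q)=\int(\sum_iF_i-c)\,d\pi_Q$. Then $\Delta_m+c_m$ is the sum of the means of the $F_i$ over the projections of $Q$, so it is split.

Let $s\in G$ begin with $m$ ones, and translate the last coordinate of $\pi_Q$ by $s$. The resulting measures have the same projections as $\pi_Q$, and their average over $s$ is the normalized Haar measure on $Q$. The integral of $\sum_iF_i-c$ against them is therefore continuous in $s$ and nonnegative for almost all $s$. Hence $\Delta_m(Q)\ge0$. The average of $\Delta_m$ over the good cells is zero by assumption. Thus $\Delta_m$ is a certificate of level $m$.

By Lemma \ref{exist} and (a), $\Delta_m\to\Delta$ pointwise. By the martingale convergence theorem, $\Delta_m\to\sum_iF_i-c$ almost everywhere. \qed

\section{Rigidity}

\begin{theorem}\label{rigidmarg}
Let $\mu_1,\dots,\mu_n$ be atomless measures whose supports are compact intervals, and let $c=x_1\cdots x_n$. Then $\pi$ solves \eqref{primal} if and only if every $\mu_i$ is uniform.
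\end{theorem}

\begin{theorem}\label{rigidcost}
Let every $\mu_i$ be Lebesgue measure on $[0,1]$, and let $c\in C^{n+1}([0,1]^n)$. If $\pi$ solves \eqref{primal}, then $\nabla\rho=0$ on $t(S)$. If $c$ is real-analytic in a neighborhood of the cube, then $\pi$ solves \eqref{primal} if and only if $\rho$ is a nonnegative constant.
\end{theorem}

Both theorems follow from a necessary condition on two-dimensional slices. In the smooth case it would say that the certificate vanishes to second order on $S$; compare the relation $z=\partial^2_{xy}F$ in \cite{GKZ1}, \cite{GKZ2}.

\subsection{An identity on slices.}

Write $a=a_1$ and $b=a_2$, with Stieltjes measures $\alpha$ and $\beta$. Fix $o\in G$ with $t(o)=1/2$. For $s\in G$ and a $C^1$ function $\psi$ of two variables put
\begin{multline*}
K_s[\psi](\xi)=\psi(a(\xi),b(\xi s))-\int_o^\xi\partial_1\psi(a(\eta),b(\eta s))\,d\alpha(\eta)\\
-\int_o^{\xi s}\partial_2\psi(a(\eta s),b(\eta))\,d\beta(\eta).
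\end{multline*}
The operator $K_s$ is linear and continuous from $C^1$ to bounded functions. If $\psi$ depends on one variable only, then $K_s[\psi]$ is constant.

\begin{lemma}\label{slice}
Suppose that $\pi$ is optimal. Fix $p_3,\dots,p_n\in G$, and put
\[
s=p_3\cdots p_n,\qquad\psi=\partial_3\cdots\partial_nc\,(\cdot,\cdot,a_3(p_3),\dots,a_n(p_n)).
\]
Then $K_s[\psi]$ is constant.
\end{lemma}

\begin{proof}
For $i\ge3$ let $w_i$ be the cylinder of level $m$ containing $p_i$. Take the mixed differences of $\Delta$ and $c$ between the endpoints of $w_3,\dots,w_n$, and divide them by $\prod_{i\ge3}\alpha_i(w_i)$. Denote the results by $\varphi(\xi,\eta)$ and $\psi_m(a(\xi),b(\eta))$. Then $\psi_m\to\psi$ in $C^1$. Since $\Delta+c$ is split,
\begin{equation}\label{UU}
\varphi(\xi,\eta)+\psi_m(a(\xi),b(\eta))=U_1(\xi)+U_2(\eta).
\end{equation}
By Theorem \ref{unique}(a), each of $U_1,U_2$ takes equal values at twins.

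Let $I$ be a cylinder of level $m$, and let $J=\{\xi s:\xi\in I\}$. The cell $I\times J\times w_3\times\dots\times w_n$ is good. So \eqref{boxbound} gives
\[
|\varphi|\le2^{n-2}\max|\rho|\,\alpha(I)\beta(J)\quad\text{on }I\times J.
\]
Use \eqref{UU} with a fixed second argument in $J$. For $\xi,\xi'\in I$ we obtain
\[
U_1(\xi')-U_1(\xi)=\int_\xi^{\xi'}\partial_1\psi(a(\eta),b(\eta s))\,d\alpha(\eta)+o(1)\,\alpha(I),
\]
uniformly as $m\to\infty$. Summing along an $m$-chain shows that $U_1(\xi)-U_1(o)$ equals the first integral in $K_s[\psi](\xi)$ up to $o(1)$. In the same way, $U_2(\xi s)-U_2(o)$ equals the second integral up to $o(1)$. Also $\varphi(\xi,\xi s)=o(1)$. By \eqref{UU},
\[
K_s[\psi](\xi)=U_1(o)+U_2(o)+o(1)
\]
uniformly in $\xi$. Hence the oscillation of $K_s[\psi]$ is zero.
\end{proof}

Since $n\ge3$, every $s\in G$ occurs in Lemma \ref{slice}, and we can average over $s$. Put $\eps(\xi)=\xi_1$ and $\omega(\xi)=\min(t(\xi),1-t(\xi))$. For a character $\chi$ of $G$ define
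\[
L_\chi[\psi]=\iint K_s[\psi](\xi)\,\eps(\xi)\chi(s)\,d\xi\,ds .
\]
This quantity vanishes if $K_s[\psi]$ is constant for every $s$. Integrals written without a differential are taken with respect to Haar measure.

\begin{lemma}\label{average}
Let $\psi(X,Y)=f(X)g(Y)$, and write $f,g$ also for $f\circ a$, $g\circ b$. Then
\begin{equation}\label{Lchi}
L_\chi[\psi]=\int g\chi\cdot\Bigl(\int f\eps\chi-\int\chi\omega\,df\Bigr)-\int f\eps\chi\cdot\int\eps\chi\omega\,dg .
\end{equation}
In particular, if $g(o)=0$, then
\begin{equation}\label{L1}
L_1[\psi]=-\int f\eps\cdot\int g .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int\eps(\xi)\int_o^\xi u\,df\,d\xi=\int u\omega\,df$ for bounded $u$. Together with $\eps(\xi)=\eps(s)\eps(\xi s)$, this gives
\begin{multline*}
\int K_s[\psi]\,\eps=\int f(\xi)\eps(\xi)g(\xi s)\,d\xi-\int g(\eta s)\omega(\eta)\,df(\eta)\\
-\eps(s)\int f(\eta s)\omega(\eta)\,dg(\eta).
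\end{multline*}
Multiply by $\chi(s)$ and integrate in $s$ to get \eqref{Lchi}. Integration by parts gives $\int\omega\,df=\int f\eps$ and $\int\eps\omega\,dg=\int g-g(o)$, which proves \eqref{L1}.
\end{proof}

\subsection{Proof of Theorem \ref{rigidmarg}.}

Uniform measures have additive codings, so sufficiency follows from Theorem \ref{main}(ii). Suppose that $\pi$ is optimal. We regard the codings as functions on $[0,1]$. Translating a coding changes $c$ by a split function, so we may assume $a(1/2)=b(1/2)=0$. By Lemma \ref{slice}, $L_\chi[XY]=0$ for all $\chi$.

\emph{Step 1.} Take $\chi=1$. Since $\int a\eps>0$, formula \eqref{L1} shows that the mean of $b$ equals $b(1/2)$. We may permute the coordinates and apply Remark \ref{restrict}. Every cylinder is a factor of a good cell, so we get:
\begin{equation}\label{mid}
\parbox{0.8\textwidth}{the mean of any $a_i$ over any dyadic interval equals its value at the midpoint of that interval.}
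\end{equation}
In particular $a(1/4)+a(3/4)=2a(1/2)$. The same relation on the cylinder $w$ reads
\begin{equation}\label{rel1}
\alpha(w\mm\pp)=\alpha(w\pp\mm).
\end{equation}

\emph{Step 2.} Take $\chi(\xi)=\xi_2$. The function $\chi\omega$ has slope $-\eps\chi$, and jumps $\frac12,-1,\frac12$ at the points $\frac14,\frac12,\frac34$. The function $\eps\chi\omega$ has slope $-\chi$, and jumps $-\frac12,\frac12$ at $\frac14,\frac34$. Both vanish at $0$ and $1$. Integrating by parts and using \eqref{mid}, we find
\begin{align*}
\int\chi\omega\,da&=\int a\eps\chi-\frac{a(1/4)+a(3/4)}2+a(1/2)=\int a\eps\chi,\\
\int\eps\chi\omega\,db&=\int b\chi+\frac{b(1/4)-b(3/4)}2=\frac{b(3/8)-b(5/8)}2\ne0 .
\end{align*}
So \eqref{Lchi} gives $\int a\eps\chi=0$. By \eqref{mid} this means
\[
a(3/8)-a(1/8)=a(7/8)-a(5/8).
\]
By \eqref{rel1}, the two sides are $2\alpha(\mm\pp\mm)$ and $2\alpha(\pp\mm\pp)$. Applying Remark \ref{restrict}, and then \eqref{rel1} once more, we get for every word $w$
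\begin{equation}\label{rel2}
\alpha(w\mm\pp\mm)=\alpha(w\pp\mm\pp),\qquad\alpha(w\mm\pp\pp)=\alpha(w\pp\mm\mm).
\end{equation}

\emph{Step 3.} Put $\kappa(w)=\alpha(w\pp)-\alpha(w\mm)$. By \eqref{rel1} we have $\kappa(w)=\kappa(w\mm)+\kappa(w\pp)$. By \eqref{rel2} we have $\kappa(w\mm\pp)+\kappa(w\pp\mm)=0$. Therefore
\[
\kappa(w)=\kappa(w\mm\mm)+\kappa(w\pp\pp).
\]
Let $Z$ be the set of sequences which consist of $w$ followed by blocks $\mm\mm$ and $\pp\pp$. Iterating the last identity and using $|\kappa|\le\alpha$, we get $|\kappa(w)|\le\alpha(Z)$.

Let $v$ run over the words which consist of $w$ followed by finitely many such blocks. The cylinders $v\mm\pp\mm$ are pairwise disjoint, and $\alpha(v\mm\mm\pp)=\alpha(v\mm\pp\mm)$ by \eqref{rel1}. Hence $\sum_v\alpha(v\mm\mm\pp)<\infty$. Every point of $Z$ which is not eventually constant lies in infinitely many of the cylinders $v\mm\mm\pp$. Since $\alpha$ is atomless, the Borel--Cantelli lemma gives $\alpha(Z)=0$.

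Thus $\alpha(w\mm)=\alpha(w\pp)$ for all $w$, so $a_1$ is affine. The same holds for every $a_i$. \qed

\subsection{Proof of Theorem \ref{rigidcost}.}

Suppose that $\pi$ is optimal. Fix $p\in S$ and put $x^*=t(p)$. Let $z^m$ be the center of the level $m$ cube of $p$, and let $r=2^{-m}$. By Remark \ref{restrict}, $\pi$ is optimal for the codings $t-\frac12$ and the cost $r^{-n}c(z^m+rX)$, where $X\in[-\frac12,\frac12]^n$. The mixed derivative of this cost is
\[
\rho(z^m)+r\nabla\rho(x^*)\cdot X+o(r).
\]
Fix $s$, and fix $p_3',\dots,p_n'\in G$ with product $s$. Up to functions of one variable, the corresponding function in Lemma \ref{slice} is $\lambda_mX_1X_2+\frac r2\psi^*+o(r)$ in the $C^1$ norm. Here $\lambda_m$ is a constant and
\[
\psi^*=\partial_1\rho(x^*)X_1^2X_2+\partial_2\rho(x^*)X_1X_2^2 .
\]
By Theorem \ref{main}(ii) and Lemma \ref{slice}, $K_s[X_1X_2]$ is constant. Dividing by $r$ and letting $m\to\infty$, we see that $K_s[\psi^*]$ is constant for every $s$. By \eqref{L1},
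\[
0=L_1[\psi^*]=-\tfrac14\cdot\tfrac1{12}\,\partial_2\rho(x^*).
\]
Permuting the coordinates, we get $\nabla\rho(x^*)=0$.

Next we check that a function analytic near the cube and vanishing on $t(S)$ is zero on the cube. The set $t(S)$ is mapped into itself by $x\mapsto(x+v)/2$ for each vertex $v$ of the cube with an even number of zero coordinates. If the function is not zero, then by rescaling at one such vertex we see that its lowest Taylor term there vanishes on $t(S)$.

So let $T$ be a nonzero polynomial of least degree $d\ge1$ vanishing on $t(S)$. The polynomial $T((x+v)/2)-2^{-d}T(x)$ has smaller degree and vanishes on $t(S)$, hence it is zero. Thus $T(x)=T_d(x-v)$ for every such $v$, where $T_d$ is the leading form of $T$. Then $T_d$ is invariant under translation by the differences of these vertices. The differences span $\mathbb R^n$ because $n\ge3$, which is a contradiction.

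It follows that for analytic $c$ the function $\rho$ is constant. If $\rho>0$, then $\pi$ is optimal by Theorem \ref{main}. If $\rho=0$, all plans have the same cost. If $\rho<0$, then $\pi$ is the unique minimizer, so it is not a maximizer. \qed

\section{Concluding remarks}

Theorems \ref{main} and \ref{rigidcost} show a change of behavior at $\theta=1/2$. For additive codings of ratio $\theta<1/2$, the Sierpi\'nski plan stays optimal under every $C^n$-small perturbation of $x_1\cdots x_n$. For Lebesgue marginals it loses optimality under every analytic perturbation which makes $\rho$ nonconstant.

Example \ref{twoint} shows that Theorem \ref{rigidmarg} fails if the supports have gaps. It also fails if atoms are allowed, that is, if the quantile function has flat parts.

\begin{example}
Let $n=3$, and let $f$ be any nondecreasing function on $[0,1]$ with $f(1-u)=-f(u)$ and $f=1$ on $[3/4,1]$. Put $g=1-|f|\ge0$. Then
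\[
f(x)f(y)f(z)\le(1-g(x))(1-g(y))(1-g(z))+g(x)g(y)g(z),
\]
and the right-hand side is split. On $t(S)$ we have $f(x)f(y)f(z)\ge0$, and the three coordinates cannot all lie in $(1/4,3/4)$. So equality holds on $t(S)$, and $\pi$ is optimal for the cost $f(x)f(y)f(z)$ with Lebesgue projections.
\end{example}

Thus an answer to the problem of \cite{GK} for all nondecreasing $f$ must account for both jumps and flat parts. We leave this open, together with two further questions.

\begin{question}
What is the largest $\theta$ such that $\pi$ maximizes $\int x_1\cdots x_n\,d\nu$ for all codings of ratio $\theta$? It is at least $1/3$ by Theorem \ref{main}, and at most $1/2$ by Theorem \ref{rigidmarg}.
\end{question}

\begin{question}
For non-uniform atomless marginals on intervals, the solution differs from $\pi$. Is it unique, and is it concentrated on a graph?
\end{question}

\end{document}
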